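\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{The Sharp Threshold for Recovering a Random Hypergraph\\ from its Graph Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random $d$-uniform hypergraph on $n$ vertices is observed through its projection, the graph of all pairs that lie in a hyperedge. Bresler, Guo, Polyanskiy and Yao showed that partial recovery breaks down when the average degree is $n^{(d-1)/(d+1)+o(1)}$. We determine the threshold constant for every $d\ge3$, with or without edge multiplicities. The constant comes from a variational formula for the conditional entropy of the hypergraph. At this scale the transition is not all-or-nothing: the optimal loss jumps from $0$ to a value strictly between $0$ and $1$, and we identify its limit for all but countably many densities. Exact recovery has the same sharp threshold when $d\ge6$, or when $d\ge4$ and multiplicities are known. In the remaining cases we find the limiting probability of exact recovery.
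\end{abstract}

\section{Introduction}

Many networks record only the pairwise traces of group interactions. A co-authorship graph, for instance, shows who has written together, but not which teams they formed. Replacing every group by a clique turns a hypergraph into a graph, called its \emph{projection}. If each edge is labelled with the number of hyperedges containing it, we obtain the \emph{weighted projection}. We ask how much of the hypergraph can be inferred from either one.

Bresler, Guo and Polyanskiy \cite{BGP} posed this question for the random $d$-uniform hypergraph with hyperedge probability $p\asymp n^{-d+1+\delta}$. Bresler, Guo, Polyanskiy and Yao \cite{BGPY} then found the critical exponents. Almost all hyperedges can be recovered if $\delta<\frac{d-1}{d+1}$, and almost none if $\delta>\frac{d-1}{d+1}$. Exact recovery has the same exponent, except for the unweighted projection with $d=3,4$, where the exponent is $\frac{2d-4}{2d-1}$. Later, Gong, Li and Xu \cite{GLX} found the exponents for noisy projections, and Morgan and Guo \cite{MG} gave a recovery condition for hyperedges of mixed sizes. These works do not locate the transition at the critical exponent, which is the subject of this paper.

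The natural parameter is the following. Put
\[
K=\binom d2,\qquad m=p\binom nd,\qquad \rho=p\binom{n-2}{d-2},\qquad \lambda_n=\frac{\rho^K}{p}.
\]
If $p\sim cn^{-d+1+\frac{d-1}{d+1}}$, then $\lambda_n\to\lambda=c^{K-1}/(d-2)!^K$. The projection then has edge density about $\rho$. It contains about $m$ true hyperedges and about $\lambda m$ other $d$-cliques.

Locally, the problem looks like finding a perfect matching planted in a $K$-uniform hypergraph whose vertices are the edges of the projection. Planted hypergraph matchings with \emph{independent} noise were analyzed by the non-rigorous cavity method in \cite{ATSZ}. Villani and Yang \cite{VY} recently proved upper and lower bounds on their recovery threshold. Both bounds are $e^{K-1}-\frac12+o_K(1)$, but they leave a gap for fixed $K$. They also showed that the planted matching is far from all others, and that the model has the ``all-something-nothing'' behaviour found in \cite{GSXY} for planted factors. We prove the same qualitative picture, with no gap, in a model where the false cliques are a deterministic function of the true ones.

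\subsection{Main results}

Let $g(x)=(1+x)\log(1+x)-x\log x$. For a random variable $R\ge0$ of finite mean, let $R_1,R_2,\dots$ be independent copies, let $\phi_R(s)=\E e^{-sR}$, and put
\[
L(R)=\int_0^\infty\big(1-\phi_R(s)+\phi_R(s)\log\phi_R(s)\big)\frac{ds}{s^2}.
\]
Define
\begin{equation}\label{eq:Sigma}
\Sigma(\lambda)=\sup_R\big\{\E\, g(\lambda R_1\cdots R_K)-K L(R)\big\},
\qquad \lambda_d^*=\sup\{\lambda:\Sigma(\lambda)=0\}.
\end{equation}
The function $\Sigma$ is nonnegative and nondecreasing. We will see that the supremum over $R$ is attained and that $\Sigma$ is differentiable outside a countable set.

\begin{theorem}[Partial Recovery]\label{thm:partial}
Suppose $d\ge3$, $p\to0$ and $\lambda_n\to\lambda\in[0,\infty]$. The following hold for both projections.
\begin{enumerate}
\item[(a)] If $\lambda<\lambda_d^*$, the partial recovery loss tends to $0$.
\item[(b)] If $\lambda_d^*<\lambda<\infty$, all limit points of the loss lie in $(0,1-e^{-\lambda}]$. If $\Sigma$ is differentiable at $\lambda$, the loss converges to
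\[
\ell_d(\lambda)=\E\min(1,\lambda R_1\cdots R_K),
\]
where $R$ is a maximizer in \eqref{eq:Sigma}, specified in Appendix~\ref{app:loss}. Moreover, $\ell_d(\lambda)$ stays bounded away from $0$ as $\lambda\downarrow\lambda_d^*$.
\item[(c)] If $\lambda=\infty$, the loss tends to $1$.
\end{enumerate}
\end{theorem}

Because the loss jumps, its behaviour at $\lambda=\lambda_d^*$ depends on how $\lambda_n$ approaches $\lambda_d^*$. Theorem~\ref{thm:partial} rests on the next result.

\begin{theorem}[Conditional Entropy]\label{thm:entropy}
Suppose $d\ge3$ and $\lambda_n\to\lambda\in(0,\infty)$. The conditional entropy of the hypergraph given either projection is $(\Sigma(\lambda)+o(1))m$.
\end{theorem}

\begin{theorem}[Exact Recovery]\label{thm:exact}
Suppose $d\ge5$ and $\lambda_n\to\lambda\in(0,\infty)$. If $\lambda>\lambda_d^*$, the probability of exact recovery tends to $0$. If $\lambda<\lambda_d^*$, it tends to $1$ for $d\ge6$ and to $e^{-3\lambda/4}$ for $d=5$.

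Suppose $d\in\{3,4\}$ and $p\sim cn^{-d+1+\frac{2d-4}{2d-1}}$ with $c>0$. Then the probability of exact recovery tends to $e^{-c^5/4}$ for $d=3$ and to $e^{-c^7/768}$ for $d=4$.
\end{theorem}

\begin{theorem}[Exact Recovery for Weighted Projection]\label{thm:exactW}
Suppose $d\ge3$ and $\lambda_n\to\lambda\in(0,\infty)$. If $\lambda>\lambda_d^*$, the probability of weighted exact recovery tends to $0$. If $\lambda<\lambda_d^*$, it tends to $1$ for $d\ge4$ and to $e^{-\lambda^2/48}$ for $d=3$.
\end{theorem}

Appendix~\ref{app:const} gives explicit bounds on $\lambda_d^*$. They show that $0<\lambda_d^*<e^{K-1}$, and that $\lambda_d^*=(1-O(1/K))e^{K-1}$ as $d\to\infty$. Table~\ref{tab} compares our results with those of \cite{BGPY}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Criterion & Previous work & New, $0<\lambda<\lambda_d^*$ & New, $\lambda_d^*<\lambda<\infty$\\
\hline
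Loss, either projection & exponent only & $0$ & $\ell_d(\lambda)$\\
Exact, $d\ge6$ & exponent only & $1$ & $0$\\
Exact, $d=5$ & exponent only & $e^{-3\lambda/4}$ & $0$\\
Weighted exact, $d\ge4$ & exponent only & $1$ & $0$\\
Weighted exact, $d=3$ & exponent only & $e^{-\lambda^2/48}$ & $0$\\
\hline
\end{tabular}
\caption{Limiting loss and probability of exact recovery at $\delta=\frac{d-1}{d+1}$. The limit $\ell_d(\lambda)$ is proved outside a countable set.}\label{tab}
\end{table}

\subsection{Notation}

The letters $e,f$ denote pairs of vertices, and $b$ denotes a $d$-set. Graphs and multigraphs are identified with integer vectors indexed by pairs, and $|F|$ is the number of edges of $F$. We write $\Ent$ for entropy in nats. The constant $C$ may change from line to line, and ``whp'' means with probability $1-o(1)$.

For a nonnegative vector $z$ with sum $Z$, put
\begin{equation}\label{eq:h}
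h(z)=\sum_i z_i\log\frac{Z}{z_i}=\int_0^\infty\Big(\sum_i(1-e^{-sz_i})-(1-e^{-sZ})\Big)\frac{ds}{s^2}.
\end{equation}
The second equality follows from $x\log x=\int_0^\infty(e^{-sx}-1+x(1-e^{-s}))s^{-2}ds$. The function $h$ is nondecreasing, concave and homogeneous, hence superadditive. We have $g(x)=h(1,x)\le2\sqrt x$. A nonnegative integer random variable of mean $x$ has entropy at most $g(x)$.

\subsection{Random hypergraph model and recovery criteria}

The hypergraph $\cH$ contains each $d$-subset of $[n]$ independently with probability $p$. Its projection is $\Psi$ and its weighted projection is $\Psi_W$. We let $q$ be the probability that a given $d$-set is a clique of $\Psi$.

We use the criteria of \cite{BGPY}. The \emph{partial recovery loss} $\ell$ is the minimum of $\E|\widehat\cH\triangle\cH|/m$ over estimators $\widehat\cH(\Psi)$. The \emph{probability of exact recovery} is the maximum of $\Pr[\widehat\cH=\cH]$. The weighted versions use $\Psi_W$, and the weighted loss satisfies $\ell_W\le\ell\le1$.

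Unless stated otherwise, $\lambda_n\to\lambda\in(0,\infty)$. Then $\rho\asymp n^{-2/(d+1)}$, $Km=\rho\binom n2=\Omega(n^{3/2})$, and
\begin{equation}\label{eq:step}
n^{d-j}\rho^{K-\binom j2}\asymp\rho^{(d-j)(j-2)/2}\qquad(2\le j\le d).
\end{equation}

\section{Overview of main ideas}

\subsection{Covering a graph by hyperedges}

For a simple graph $B$ spanning $j\le d$ vertices, let $\nu(B)=p\binom{n-j}{d-j}$. If a multigraph $F$ satisfies $F\le\Psi_W$, then its edges can be partitioned into such blocks $B$ lying in distinct hyperedges. As in \cite{BGP,BGPY}, a union bound gives
\begin{equation}\label{eq:cover}
\Pr[F\le\Psi_W]\le\sum_{\text{partitions}}\ \prod_B\nu(B).
\end{equation}
Whenever $\rho\le1$ and $\liminf\lambda_n>0$, we have $\nu(B)=O(\rho^{\binom j2+(d-j)(j-2)/2})$. Therefore
\begin{equation}\label{eq:block}
\nu(B)=\rho\ \text{ if }|B|=1,\qquad \nu(B)=O(\rho^{|B|+1/2})\ \text{ if }1<|B|<K,\qquad \nu(B)=O(\rho^K)\ \text{ if }|B|=K.
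\end{equation}
In particular $\Pr[F\le\Psi_W]=O(\rho^{|F|})$ for $F$ of bounded size, and $q=O(\rho^K)$.

These bounds settle the case $\lambda=0$ of Theorem~\ref{thm:partial}. By \eqref{eq:cover}, $q-p$ is at most a sum of monomials of degree at least two in $p$. This sum is $O(p_1)$ at the value $p_1$ for which $\lambda_n=1$, so it is $o(p)$ when $p=o(p_1)$. Hence listing all $d$-cliques has loss $o(1)$.

They also give the upper bound in Theorem~\ref{thm:partial}(b). A $d$-clique with an edge in no other $d$-clique must be a hyperedge. Condition on $b\in\cH$ and fix $e\subset b$. By \eqref{eq:step}--\eqref{eq:block}, the probabilities that the other $d$-sets through $e$ are cliques are uniformly $o(1)$ and sum to at most $\lambda+o(1)$. By the Harris inequality, none of them is a clique with probability at least $e^{-\lambda}-o(1)$. Thus $\ell\le1-e^{-\lambda}+o(1)$.

\subsection{Relating the loss to conditional entropy}

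\begin{lemma}\label{lem:fano}
For every $p$, $\Ent(\cH\mid\Psi_W)\le m\,h(\ell_W,q/p)$.
\end{lemma}

\begin{proof}
Let $x_b=\Pr[b\in\cH\mid\Psi_W]$, so that $\E\min(x_b,1-x_b)=p\ell_W$. Since $x_b=0$ unless $b$ is a clique, $h(x_b,1-x_b)\le h(\min(x_b,1-x_b),\1\{b\text{ is a clique}\})$. Apply Jensen's inequality and sum over $b$.
\end{proof}

With Theorem~\ref{thm:entropy}, this gives $\liminf\ell_W>0$ for $\lambda_d^*<\lambda<\infty$. It also gives a short proof of part (c), which contains the converse of \cite{BGPY} for partial recovery.

\begin{proof}[Proof of Theorem~\ref{thm:partial}(c)]
Let $\Lambda=\min(\rho,1)^K/p$, which tends to infinity. Since $g(\rho)\le\rho(2-\log\min(\rho,1))$,
\[
\Ent(\cH\mid\Psi_W)=\Ent(\cH)-\Ent(\Psi_W)\ge m\log(1/p)-\tbinom n2g(\rho)\ge m(\log\Lambda-2K).
\]
Also $q/p\le C\Lambda$, so $h(\ell_W,q/p)\le\ell_W\log\Lambda+O(1)$. Hence $\ell_W\ge1-O(1/\log\Lambda)$.
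\end{proof}

\subsection{Computing the entropy by interpolation}\label{sec:poisson}

We work in a Poisson model with known weights. Let $\theta$ be a discrete random variable in $[\frac12,3]$, with an independent copy $\theta_b$ for each $d$-set. Let $X_b\sim\mathrm{Poi}(p\theta_b)$ independently, and let $Y=\sum_bX_b\binom b2$. Put $\cE_n(\theta)=\Ent(X\mid Y,(\theta_b)_b)/m$.

\begin{theorem}\label{thm:poisson}
$\cE_n(\theta)$ converges to
\[
\cE(\theta)=\sup_R\big\{\E\, h(\theta,\lambda R_1\cdots R_K)-KL(R)\big\},
\]
and the supremum is attained in $\cK=\{R:\E R\le3\}$.
\end{theorem}

The case $\theta=1$ gives Theorem~\ref{thm:entropy}. Perturbing $\theta$ identifies the law of the posterior marginals, and hence the loss.

To prove Theorem~\ref{thm:poisson}, we add a little noise and then remove the observations $Y_e$ gradually. Each is replaced by independent side information on the $d$-sets through $e$. The cost of one replacement is governed by the conditional mean of $Y_e/\rho$ given the other observations, which is a sum over those $d$-sets. If this sum is compound Poisson, a convexity inequality gives the lower bound for every $R$. Choosing the side information adaptively turns the inequality into an equality and gives the upper bound. The first scheme follows Montanari's interpolation for codes \cite{Mon}, and the second follows Barbier and Macris \cite{BM}. Our choice of the noise level is modelled on the contact point arguments of the Hamilton--Jacobi approach \cite{DM}.

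The main difficulty is the compound Poisson property. In a random factor graph it would follow from pinning \cite{CKPZ} and concentration of multi-overlaps \cite{BP}. Here the incidence between pairs and $d$-sets is fixed, so the marginals around a clique could be correlated through their common vertices. We exclude this by showing that the array of marginals is constant in cut norm. There are only $e^{O(n)}$ cuts, and $n\ll m$. By a blowing-up argument in the spirit of \cite{Mar}, a typical instance is therefore close to any instance class that performs unusually well on a fixed cut. An estimator could then match that performance using $o(m)$ bits of advice, and we show that so little advice is useless. The details are in Appendices~\ref{app:cavity} and~\ref{app:entropy}.

\subsection{Clusters and exact recovery}\label{sec:clusters}

Let $\cH'$ be a sample from the posterior law of $\cH$. The pair $(\cH,\cH')$ is exchangeable, and $\E|\cH\triangle\cH'|$ is at most $2m$ times the loss.

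\begin{definition}
The $d$-sets of $\cH\setminus\cH'$ are \emph{red}, those of $\cH'\setminus\cH$ are \emph{blue}, and those of $\cH\cap\cH'$ are \emph{common}. Two coloured $d$-sets are \emph{adjacent} if they share a pair. A \emph{cluster} is a connected component under adjacency.
\end{definition}

Below the threshold, every cluster has size $o(m)$ whp. In Appendix~\ref{app:exact} we show that such clusters are built from pieces of bounded size. For $d\ge4$ we first rule out intermediate sizes around a single vertex, and then pass to whole clusters. For $d=3$ we count triangulated surfaces. The only bounded pieces that occur are the ambiguous graph of \cite{BGP}, for $d\le5$, and the weighted-ambiguous graph of \cite{BGPY}, for $d=3$. Their numbers are asymptotically Poisson, and each halves the probability of exact recovery.

\section{Future directions}

\begin{enumerate}
\item Is $\Sigma$ differentiable on all of $(\lambda_d^*,\infty)$? This would remove the countable exception from Theorem~\ref{thm:partial}(b).
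\item Our results are information-theoretic. For which $\lambda$ can the loss be made $o(1)$ in polynomial time?
\item We expect, but do not prove, that \eqref{eq:Sigma} also gives the exact threshold in the unweighted model of \cite{VY}.
\end{enumerate}

\appendix

\section{Structure of the posterior}\label{app:cavity}

\subsection{The interpolating model}

Fix $\eps_0\in(0,\frac13)$, on which constants may depend. The model has three parameters, all of which may vary with $n$. They are $t\in[0,1]$, a noise level $\eps\in[\eps_0/2,3\eps_0]$, and a finitely supported distribution $\Pi$ on discrete laws on $[\eps_0,\log n]$.

Each pair is \emph{tested} independently with probability $t$, and $T$ is the set of tested pairs. An untested pair $f$ draws $\pi_f\sim\Pi$. Then, independently for each $b\supset f$, it draws $R\sim\pi_f$ and sets $U_{f,b}=1/(\rho R)$ with probability $\rho R$, and $U_{f,b}=0$ otherwise. The \emph{environment} $\omega$ consists of these data and the $\theta_b$. We assign each $\theta_b$ to one pair of $b$, so that $\omega$ has one independent coordinate for each pair. Put
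\[
F_b=\tbinom b2\cap T,\qquad w_b=p\,\theta_b\prod_{f\subset b,\ f\notin T}U_{f,b}\le C\rho^{|F_b|}.
\]
Given $\omega$, take independent $X_b\sim\mathrm{Poi}(w_b)$ for $F_b\ne\emptyset$, and $N_f\sim\mathrm{Poi}(\eps\rho)$ for all $f$. We observe $\omega$ and
\[
Y=N\1_T+\sum_bX_bF_b.
\]
Let $P$ be the law of $Y$ given $\omega$, and write $\langle\cdot\rangle=\E[\,\cdot\mid Y,\omega]$. The whole model is invariant in law under relabelling the vertices.

For $f\in T$ and $b\supset f$, define
\[
\tau_{f,b}=\frac{w_b}{\rho}\prod_{f'\in F_b-f}\frac{N_{f'}}{\eps\rho},\qquad \tau_f=\eps+\sum_{b\supset f}\tau_{f,b},\qquad r_f=\langle\tau_f\rangle,\qquad M_f=r_f-\eps.
\]
All four are $0$ for $f\notin T$. For nonnegative integers $(k_f)_{f\in T}$, the falling factorials of Poisson variables satisfy
\begin{equation}\label{eq:mecke}
\Big\langle\prod_f(N_f)_{k_f}\Big\rangle=(\eps\rho)^{|k|}\frac{P(Y-k)}{P(Y)}.
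\end{equation}
Similarly, $(y_f+1)P(y+f)=\eps\rho P(y)+\sum_{b\supset f}w_bP(y+f-F_b)$. Hence, for $f\in T$,
\begin{equation}\label{eq:r}
r_f=\eps+\sum_{b\supset f}\frac{w_b}\rho\frac{P(Y+f-F_b)}{P(Y)}=\frac{(Y_f+1)P(Y+f)}{\rho P(Y)}.
\end{equation}
For every pair $e$, put $W_e=\sum_{b\supset e}\sum_{f\subset b}\tau_{f,b}$ and $\bar W_e=\sum_{b\supset e,\,F_b\neq\emptyset}w_b/\rho$. Then $\E[W_e\mid\omega]\le K\bar W_e$.

\begin{lemma}\label{lem:moments}
We have $\E\tau_f^k=O_k(1)$, $\E W_e^2=O(1/\rho)$ and $\E\bar W_e^2=O(1)$. The same bounds hold conditionally on $T$ and $(\pi_f)$.
\end{lemma}

\begin{proof}
Condition on $T$ and $(\pi_f)$. Up to a constant, $\tau_{f,b}$ is at most a product of factors $N_{f'}$ or $\rho U_{f',b}$, one for each $f'\in\binom b2-f$. Factors belonging to different pairs are independent. A nonempty product of boundedly many factors belonging to one pair has mean $O(\rho)$. Thus
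\begin{equation}\label{eq:moment}
\E\prod_{i\le k}\tau_{f_i,b_i}=O_k\Big(\rho^{|\bigcup_i(\binom{b_i}2-f_i)|}\Big).
\end{equation}
Sum over the $b_i$ one at a time. A set with $j\ge2$ previously seen vertices contributes at most the factor \eqref{eq:step}, which is $O(1)$. This proves the first bound. Likewise, $\E W_e^2\le C\sum_{j\ge2}n^{2d-2-j}\rho^{2K-\binom j2-2}=O(1/\rho)$. Finally, $\bar W_e$ has bounded mean and is a sum of independent bounded nonnegative terms.
\end{proof}

\subsection{Stability}

Let $\eta=1/\log n$ and $\eps\ge\eps_0$. Split $N=N'+N''$ into independent parts of intensities $(\eps-\eta)\rho$ and $\eta\rho$. Let $\tau',r',M'$ be defined in the model with noise $N'$ and level $\eps-\eta$. Then $r'=\E[\tau'\mid Y,N'',\omega]$ and $\E[\tau'_{f,b}\mid X,N,\omega]=\tau_{f,b}$, so
\begin{equation}\label{eq:mart}
\langle M'_f\rangle=M_f.
\end{equation}
The same identity holds for any other reduction of the noise level. We call a sequence of models \emph{stable} if $\E|M'_f-M_f|\to0$.

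\begin{lemma}\label{lem:pin}
In a stable sequence, let $\cA\subset[-1,1]^{\binom{[n]}2}$ be determined by $(Y,\omega)$, with $\log|\cA|\le mn^{-1/10}$. Put $\|x\|_\cA=\max_{a\in\cA}|\sum_fa_fx_f|$. Then $\E\|\tau-r\|_\cA=o(n^2)$.
\end{lemma}

\begin{proof}
Define $\tau''$ by replacing each factor $N_{f'}/(\eps\rho)$ in $\tau$ with $N''_{f'}/(\eta\rho)$. Given $(X,N,\omega)$, the $N''_e$ are independent and $\tau''$ has mean $\tau$. Changing $N''_e$ moves $\sum a_f\tau''_f$ by at most $\eta^{-K}W_e$. The bounded differences inequality and a union bound give
\[
\E\|\tau''-\tau\|_\cA\le C\eta^{-K}\Big(mn^{-1/10}\,\E\sum_eW_e^2\Big)^{1/2}=o(n^2).
\]
Let $\hat\tau=\E[\tau\mid Y,N'',\omega]$. Both $\tau''$ and $\cA$ are functions of $(Y,N'',\omega)$, so Jensen's inequality gives $\E\|\tau''-\hat\tau\|_\cA=o(n^2)$. Next, $\tau'_{f,b}\le(1+C\eta)\tau_{f,b}$, and these two variables have the same mean. Hence $\E|\hat\tau_f-r'_f|\le\E|\tau_f-\tau'_f|=O(\eta)$. Finally, $\E|r'_f-r_f|\to0$ by stability.
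\end{proof}

\subsection{The marginals are constant in cut norm}

Fix a set $b_0$ of $d-2$ vertices, and split the other vertices into nearly equal parts $V_1,V_2$. A \emph{rectangle} is a set of pairs $S_1\times S_2$ with $S_i\subset V_i$. Let $\|x\|_\square$ be the maximum of $|\sum_{f\in S}x_f|$ over rectangles $S$. For any numbers $z_f\in[0,1]$,
\begin{equation}\label{eq:cut}
\Big|\sum_{e\in V_1\times V_2}x_e\prod_{f\subset b_0\cup e,\ f\ne e}z_f\Big|\le\|x\|_\square,
\end{equation}
because the product splits into two factors in $[0,1]$, each depending on one endpoint of $e$.

\begin{lemma}\label{lem:homog}
In a stable sequence, $\E\|\chi(r_\cdot)-\E\chi(r_f)\|_\square=o(n^2)$ for every continuous $\chi$ on $[0,\infty)$ with a finite limit at infinity.
\end{lemma}

\begin{proof}
By linearity and uniform approximation, it suffices to treat $\chi(x)=(x-a)_+$ with $a\ge0$. Let $\mu=\E\chi(r_f)$ and $\Delta_S=\sum_{f\in S}(\chi(r_f)-\mu)$. Let $S$ range over rectangles and their complements in $\binom{[n]}2$, which are at most $2^{n+1}$ sets.

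It is enough to show that $\max_S\Delta_S/n^2\to0$ in probability. Indeed, Lemma~\ref{lem:moments} then gives convergence in mean. The bound on $-\Delta_S$ follows, because $\Delta_S+\Delta_{S^c}$ does not depend on $S$ and has mean zero. Suppose instead that $\Pr[\max_S\Delta_S\ge2\kappa n^2]\ge\kappa$ along a subsequence, for some $\kappa>0$.

\smallskip\noindent\textbf{Step 1: a rare event for a fixed set.}
Call $\omega$ \emph{regular} if $\sum_e\bar W_e^2\le n^2\log n$ and $\E[\sum_eW_e^2\mid\omega]\le n^2\rho^{-1}\log n$. Let $E_S$ be the event that $\omega$ is regular, that $\sum_eW_e^2\le n^2\rho^{-1}\log^2n$, and that
\begin{equation}\label{eq:score}
\sum_{f\in S}\1\{r_f>a\}(\tau_f-a)\ge\mu|S|+\kappa n^2.
\end{equation}
By Lemmas~\ref{lem:moments} and~\ref{lem:pin}, $\Pr[\bigcup_SE_S]\ge\kappa-o(1)$. So some deterministic $S$ has $\Pr[E_S]\ge2e^{-n}$. The set $\Omega=\{\omega:\Pr[E_S\mid\omega]\ge e^{-n}\}$ then has probability at least $e^{-n}$.

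\smallskip\noindent\textbf{Step 2: moving the environment.}
Draw $(\omega,X,N)$ from the model. Let $\tilde\omega=\tilde\omega(\omega)$ be a point of $\Omega$ nearest to $\omega$ in Hamming distance, and let $I$ be the set of pairs where they differ. Whp $\omega$ is regular and, by bounded differences, $|I|\le n^{3/2}$. Condition on such an $\omega$. Cauchy--Schwarz gives $\sum_{e\in I}\bar W_e\le n^{9/5}$ in both environments.

Keep $N$, and resample $X_b$ according to $\tilde\omega$ for every $b$ that contains a pair of $I$. The result $(X^\circ,N)$ has the law of the model in the environment $\tilde\omega$. Its arrays $Y^\circ,\tau^\circ$ satisfy
\[
\E[\|Y^\circ-Y\|_1\mid\omega]\le C\rho n^{9/5},\qquad \E[\|\tau^\circ-\tau\|_1\mid\omega]\le Cn^{9/5}.
\]
Since $\tilde\omega$ is regular, whp $\sum_e(W^\circ_e)^2\le n^2\rho^{-1}\log^2n$.

\smallskip\noindent\textbf{Step 3: moving the sample.}
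Let $\Phi$ be a function of independent Poisson variables of total mean $\Lambda$, and suppose that it is $1$-Lipschitz for $\|\cdot\|_1$. Then $\Pr[\Phi-\E\Phi\ge x]\le\exp(-x^2/(2\Lambda+2x))$; see \cite{Wu}. Apply this to plus and minus the distance from $(X^\circ,N)$ to the section of $E_S$ at $\tilde\omega$. Here $\Lambda=O(m\log n)$ and $m=\Omega(n^{3/2})$. So whp there is $(\tilde X,\tilde N)$ within distance $mn^{-1/5}$ of $(X^\circ,N)$ such that $(\tilde\omega,\tilde X,\tilde N)\in E_S$. Whp its arrays satisfy
\[
\|\tilde\tau-\tau^\circ\|_1\le\sum_{e:\tilde N_e\ne N_e}(\tilde W_e+W^\circ_e)\le2\big(mn^{-1/5}n^2\rho^{-1}\big)^{1/2}\log n=o(n^2).
\]
Altogether, whp $\|\tilde\tau-\tau\|_1=o(n^2)$ and $\|\tilde Y-Y\|_1\le mn^{-1/6}$.

\smallskip\noindent\textbf{Step 4: the contradiction.}
For each $y$ with $\|y-Y\|_1\le mn^{-1/6}$, form the vector $\1\{f\in S,\ r_f(\tilde\omega,y)>a\}$. These vectors make up a family $\cA$ determined by $(Y,\omega)$, with $\log|\cA|=O(mn^{-1/6}\log n)$. By Lemma~\ref{lem:pin} and \eqref{eq:score}, whp
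\[
\sum_{f\in S}\chi(r_f)\ge\sum_{f\in S}\1\{\tilde r_f>a\}(r_f-a)=\sum_{f\in S}\1\{\tilde r_f>a\}(\tilde\tau_f-a)+o(n^2)\ge\mu|S|+\tfrac\kappa2n^2.
\]
The left side is nonnegative and has mean $\mu|S|=O(n^2)$, which is a contradiction.
\end{proof}

\subsection{Factorization}

\begin{lemma}\label{lem:factor}
Fix $b$ and $F\subset\binom b2$. In a stable sequence, on the event $F\subset T$,
\[
\frac{P(Y+F)}{\rho^{|F|}P(Y)}=\prod_{f\in F}r_f+\frac{\theta_b}{\lambda_n}\1\{|F|=K\}+o_P(1).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} For nonempty $B\subset F$, define the operator
\[
D_BQ(y)=\eps\rho\1\{|B|=1\}Q(y)+\sum_{b':B\subset F_{b'}}w_{b'}Q(y+B-F_{b'}).
\]
The generating function of $P$ is proportional to $\exp(\eps\rho\sum_{f\in T}x_f+\sum_{b'}w_{b'}x^{F_{b'}})$. Differentiating once in each $x_f$ with $f\in F$ gives
\[
P(y+F)\prod_{f\in F}(y_f+1)=\sum_{\text{partitions of }F}\Big(\prod_BD_B\Big)P(y).
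\]
Whp $Y$ vanishes on $F$. By \eqref{eq:block}, the $\ell^1$ operator norm of $D_B$ has mean $O(\rho)$ if $|B|=1$, and mean $o(\rho^{|B|})$ if $1<|B|<K$. For $Q\ge0$ we have $\E[Q(Y)/P(Y)\mid\omega]=\|Q\|_1$. So, after division by $\rho^{|F|}P(Y)$, every partition with a block of intermediate size contributes $o_P(1)$. A block of size $K$ contributes $\theta_b/\lambda_n$. Only the partition into singletons remains.

\smallskip\noindent\textbf{Step 2.} By \eqref{eq:mecke}, that partition contributes $\langle\tau_F\rangle$, where $\tau_F$ is obtained by expanding $\prod_{f\in F}\tau_f$ and replacing powers of the $N_{f'}$ by falling factorials. This only decreases terms. It affects only terms with two factors $\tau_{f_1,b_1},\tau_{f_2,b_2}$ for which $\binom{b_1}2-f_1$ meets $\binom{b_2}2-f_2$.

Bound the mean of these terms by \eqref{eq:moment}, starting from the vertices of $b$ and summing over $b_1,b_2$ first. Every set contributes $O(1)$, and we claim that one contributes $o(1)$. If $|b_1\cap b|\ge3$, this follows from \eqref{eq:step}, or from the $K-1$ new pairs when $b_1=b$. So by symmetry we may assume $b_1\cap b=f_1$ and $b_2\cap b=f_2$. Then $b_1$ and $b_2$ share a vertex outside $b$, so $b_2$ has $j\ge3$ previously seen vertices. If $j<d$, use \eqref{eq:step}. If $j=d$, a pair of $b_2$ joining $f_2\setminus f_1$ to a vertex outside $b$ is new. This proves the claim, and so $\E|\tau_F-\prod_{f\in F}\tau_f|\to0$.

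\smallskip\noindent\textbf{Step 3.} It remains to show that $\langle\prod_{f\in F}\tau_f\rangle=\prod_{f\in F}r_f+o_P(1)$. By induction on $|F|$, it suffices to prove that for $e\in F$,
\[
\E\Big|\Big\langle(\tau_e-r_e)\prod_{f\in F-e}\tau_f\Big\rangle\Big|\to0.
\]
By Lemma~\ref{lem:moments}, we may truncate each $\tau_f$ with $f\ne e$ at a constant. By symmetry, we may take $b=b_0\cup e$ and average over $e\in V_1\times V_2$. Let $\sigma_e$ be the sign of the bracket, which is a function of $(Y,\omega)$. By \eqref{eq:cut}, the average is $O(n^{-2}\E\|\sigma\cdot(\tau-r)\|_\square)$. This is $o(1)$ by Lemma~\ref{lem:pin}.
\end{proof}

\subsection{The compound Poisson property}

Fix a pair $e$. Let $\E_0$ refer to drawing $\omega$ conditioned on $e\in T$, and then drawing $Y$ from $P_0=P(\,\cdot\mid Y_e=0)$. Thus $P_0$ is the law of the observation after deleting $N_e$ and all $X_b$ with $b\supset e$, and it does not involve those $w_b$. For $b\supset e$, put $F_b^-=F_b-e$ and
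\[
u_b(y)=\frac{w_b}\rho\frac{P_0(y-F_b^-)}{P_0(y)},\qquad M=\sum_{b\supset e}u_b,\qquad \varphi(s)=\E_0e^{-sM},\qquad\psi(s)=\E_0\sum_{b\supset e}(1-e^{-su_b}).
\]
By \eqref{eq:r}, $M(Y)=M_e$. By \eqref{eq:mecke}, $M(Y)=\E_0[\tau_e-\eps\mid Y,\omega]$. So $\E_0M=\E\theta\le3$ and $\E_0M^2=O(1)$, which give
\begin{equation}\label{eq:dom}
0\le\psi(s)\le3s,\qquad|1-\varphi(s)-\psi(s)|\le Cs^2.
\end{equation}

\begin{proposition}\label{prop:cp}
In a stable sequence with $\liminf t>0$, we have $\varphi(s)-e^{-\psi(s)}\to0$ for every $s\ge0$.
\end{proposition}

\begin{proof}
For any bounded function $G$, we have $\E_0[u_bG(Y)]=\E_0[(w_b/\rho)G(Y+F_b^-)]$. Biasing $U_{f,b}$ by its size turns it into $1/(\rho\hat r_f)$, where $\hat r_f$ is a fresh sample from $\pi_f$. Let $\hat\E$ denote $\E_0$ with this bias on all untested pairs of one fixed $b\supset e$. Since $\sum_{b\supset e}p/\rho=1$,
\[
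-\varphi'(s)=\hat\E\big[\theta_be^{-sM(Y+F_b^-)}\big],\qquad\psi'(s)=\hat\E\big[\theta_be^{-su_b(Y+F_b^-)}\big].
\]
Put $\hat r_f=r_f$ for tested $f$, and let $Q=\prod_{f\subset b,f\ne e}\hat r_f$. Each factor of $Q$ is at least $\eps_0$.

The quantities $P_0(Y+F_b^-)/P_0(Y)$ and $(M-u_b)(Y+F_b^-)$ do not depend on $\theta_b$ or on the $U_{f,b}$. We may therefore evaluate them in an unbiased environment, in which these variables are independent copies. The law $\E_0$ is within $O(\rho)$ in total variation of the model conditioned on $e\in T$, so Lemma~\ref{lem:factor} applies. It gives
\[
u_b(Y+F_b^-)=\frac{\theta_b}{\lambda Q}+o_P(1)\quad\text{under }\hat\E,
\]
with $\theta_b$ independent of $(Q,M_e)$. In the unbiased environment, whp $w_b=0$ unless $|F_b|=K$. So \eqref{eq:r} and Lemma~\ref{lem:factor} give
\[
\eps+(M-u_b)(Y+F_b^-)=\frac{P(Y+F_b)-w_bP(Y)}{\rho P(Y+F_b^-)}=r_e+o_P(1).
\]
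With $G(x)=\E[\theta e^{-s\theta x/\lambda}]$, we conclude that
\[
-\varphi'(s)=\E\big[G(1/Q)e^{-sM_e}\mid e\in T\big]+o(1),\qquad\psi'(s)=\E\big[G(1/Q)\mid e\in T\big]+o(1).
\]

The variable $1/Q$ is bounded, so $G$ can be approximated uniformly by polynomials. Each power of $1/Q$ is a product of bounded factors, one for each pair of $b$ other than $e$. Also, $\1\{e\in T\}e^{-sr_e}$ and $\1\{e\in T\}$ have the form $\chi(r_e)$ with $\chi$ as in Lemma~\ref{lem:homog}, because $r_e\ge\eps_0$ on $T$ and $r_e=0$ off $T$. Averaging over $e\in V_1\times V_2$ and using \eqref{eq:cut} gives $\E[\chi(r_e)G(1/Q)]=\E\chi(r_e)\,\E G(1/Q)+o(1)$.

Hence $\varphi'+\varphi\psi'\to0$ pointwise and boundedly. Integrating $(\varphi e^\psi)'$ from $0$ to $s$ finishes the proof.
\end{proof}

\section{The conditional entropy}\label{app:entropy}

\subsection{Replacing one observation}

\begin{lemma}\label{lem:onestep}
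Let $\xi$ consist of at most $n^d$ independent Poisson variables with means $a_i$, and let $\Lambda=\sum_ia_i$. Let $Y=Y^0+\sum_i\xi_iF_i$, where $Y^0\sim P_0$ is independent of $\xi$. Then
\[
\Ent(\xi\mid Y)=\sum_yh\big(P_0(y),(a_iP_0(y-F_i))_i\big)+O(\Lambda^{3/2}+\Lambda^2\log n).
\]
\end{lemma}

\begin{proof}
We have $\Ent(\xi\mid Y)=\sum_yh((\Pr[\xi=x,Y=y])_x)$. Drop the entries with $|x|\ge2$. By the grouping rule and superadditivity of $h$, the sum changes by at most $\Ent(\xi\1\{|\xi|\ge2\})\le n^dg(\Lambda^2/n^d)$. What remains is $e^{-\Lambda}$ times the stated sum, and that sum is at most $h(1,(a_i)_i)\le2\sqrt\Lambda+d\Lambda\log n$.
\end{proof}

In the interpolating model, define
\[
\cS=\Ent(X\mid Y,\omega)+\E\sum_{b:F_b=\emptyset}g(w_b).
\]
Let $\cS^{\rm test}$ be its value when $e$ is forced to be tested. Let $\cS^\pi$ be its value when $e$ is forced to be untested with $\pi_e=\pi$.

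\begin{lemma}\label{lem:incr}
If $R\sim\pi$, then uniformly in the parameters,
\begin{equation}\label{eq:incr}
\frac{\cS^\pi-\cS^{\rm test}}\rho=\int_0^\infty\Big(e^{-s\eps}(1-\varphi(s))-\psi(s)\phi_R(s)\Big)\frac{ds}{s^2}+o(1).
\end{equation}
The integrand is at most $C(1+\E R)e^{-s\eps_0}$ in absolute value.
\end{lemma}

\begin{proof}
Apply the chain rule, revealing $(X_b)_{b\supset e}$ first. The remaining entropy is the same in both models. We evaluate the first term by Lemma~\ref{lem:onestep}, whose error has mean $o(\rho)$ by Lemma~\ref{lem:moments}. If $e$ is tested, we include $N_e$ in $\xi$ and obtain $\rho\,\E_0h(\eps,(u_b)_b)$.

If $e$ is untested, put $z_b=\rho u_bU_{e,b}$. A set $b$ with $F_b^-=\emptyset$ contributes $\E g(z_b)$, by the definition of $\cS$. The other sets together contribute $\E h(1,(z_b)_b)$. Since $(1+x)\log(1+x)$ has second derivative in $[0,1]$,
\[
0\le h(1,(z_b)_b)-\sum_bg(z_b)\le\sum_{b\ne b'}z_bz_{b'}.
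\]
The right side has mean $O(\rho^2)$. So the total contribution is $\E\sum_bg(z_b)+o(\rho)=\rho\,\E_0\sum_bh(R,u_b)+o(\rho)$.

Subtracting and using \eqref{eq:h} gives \eqref{eq:incr}. The bound on the integrand follows from \eqref{eq:dom} and $R,\eps\ge\eps_0$, which is the only case we use.
\end{proof}

We record the values at the two ends. At $t=0$, if $R$ has the law $\int\pi\,d\Pi(\pi)$, then
\begin{equation}\label{eq:t0}
\cS=\tbinom nd\,\E\Big[\rho^KR_1\cdots R_K\;g\Big(\frac\theta{\lambda_nR_1\cdots R_K}\Big)\Big]=m\,\E h(\theta,\lambda_nR_1\cdots R_K).
\end{equation}
At $t=1$, the noise raises the entropy by at most $\Ent(N\mid Y)\le\sum_f\Ent(N_f\mid\1\{Y_f>0\})$. Each term is at most $h(\Pr[Y_f>0],\eps\rho)$, so
\begin{equation}\label{eq:t1}
\cE_n(\theta)\le\cS/m\le\cE_n(\theta)+Kh(4,3\eps_0).
\end{equation}

The functional $L$ is convex in the law of $R$ and increasing in $R$, and $L(aR)=aL(R)$. Both terms in Theorem~\ref{thm:poisson} are weakly continuous on the compact sets $\{\E R\le C\}$. This follows from $h(\theta,x)=O(\sqrt x)$ and $0\le1-\phi+\phi\log\phi\le(1-\phi)^2$.

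\subsection{Proof of Theorem~\ref{thm:poisson}: the lower bound}

By continuity, it suffices to consider a positive, finitely supported $R$. Take $3\eps_0\le\min R$, and let $\Pi$ be concentrated on the law $\pi$ of $R$. Then $\partial_t\cS=-\binom n2(\cS^\pi-\cS^{\rm test})$.

Fix $t_0>0$ and $t\ge t_0$, and let $v(\eps)=\E M_f^2$. By \eqref{eq:mart}, $\E(M'_f-M_f)^2=v(\eps-\eta)-v(\eps)$. Its integral over $\eps\in[\eps_0,3\eps_0]$ is $O(\eta)$. So it is at most $\sqrt\eta$ outside a set of measure $O(\sqrt\eta)$. Every sequence of such $(t,\eps)$ is stable, so Proposition~\ref{prop:cp} holds uniformly over them. With $\phi=\phi_{R-\eps}$, the right side of \eqref{eq:incr} is then
\begin{equation}\label{eq:incr2}
\int_0^\infty e^{-s\eps}\big(1-e^{-\psi}-\psi\phi\big)\frac{ds}{s^2}+o(1).
\end{equation}
Now $1-e^{-\psi}-\psi\phi\le1-\phi+\phi\log\phi$, with equality when $\phi=e^{-\psi}$. So \eqref{eq:incr2} is at most $L(R)+o(1)$. For all other $(t,\eps)$, the right side of \eqref{eq:incr} is $O(1)$.

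Integrate over $t$, average over $\eps$, and let $n\to\infty$ and then $t_0\to0$. By \eqref{eq:t0}, \eqref{eq:t1} and $\rho\binom n2=Km$,
\[
\liminf\cE_n(\theta)\ge\E h(\theta,\lambda R_1\cdots R_K)-KL(R)-Kh(4,3\eps_0).
\]
Finally, let $\eps_0\to0$.

\subsection{Proof of Theorem~\ref{thm:poisson}: the upper bound}

Let $J=2^n$. We construct laws $\pi_0,\dots,\pi_{J-1}$ in turn. In model $j$, a pair is untested with law $\pi_i$ with probability $1/J$ for each $i<j$, and is tested otherwise. Let $\cS_j(\eps)$ be the value of $\cS$ in this model.

We have $\Ent(X\mid Y,\omega)=\Ent(X,N\1_T\mid\omega)-\Ent(Y\mid\omega)$. Differentiating in the mean of each $N_f$ and using \eqref{eq:r} gives
\begin{equation}\label{eq:deps}
\cS_j'(\eps)=\rho\,\E\sum_{f\in T}\log\frac{(N_f+1)\,r_f}{\eps\,(Y_f+1)}=Km\big(\E\log(1+M_f/\eps)+O(\rho)\big).
\end{equation}
This is $O(m)$. So for a large constant $A$, the maximum
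\[
\Phi_j=\max_{\eps_0\le\eps\le3\eps_0}\big\{\cS_j(\eps)-Am(\eps-2\eps_0)^2\big\}
\]
is attained at some $\eps_j$ with $|\eps_j-2\eps_0|\le\eps_0/2$.

\begin{lemma}
For any $j=j(n)$, the models $j$ with noise $\eps_j$ form a stable sequence.
\end{lemma}

\begin{proof}
Let $\beta(\eps)=\E\log(1+M_f/\eps_j)$, where $M_f$ is computed at noise $\eps$. By \eqref{eq:mart} and Jensen's inequality, $\beta$ is nondecreasing. By \eqref{eq:deps}, $\cS_j'(\eps)=Km(\beta(\eps)+O(\eta))$ for $|\eps-\eps_j|\le2\eta$. The maximality of $\eps_j$ gives
\[
8Am\eta^2\ge\cS_j(\eps_j+2\eta)+\cS_j(\eps_j-2\eta)-2\cS_j(\eps_j)\ge Km\eta\big(\beta(\eps_j)-\beta(\eps_j-\eta)\big)-O(m\eta^2).
\]
The variable $Z=(\eps_j+M'_f)/(\eps_j+M_f)$ has mean one, so $\E[Z-1-\log Z]=\beta(\eps_j)-\beta(\eps_j-\eta)=O(\eta)$. Thus $Z\to1$ in probability. The second moments of $M_f$ and $M'_f$ are bounded, so $\E|M'_f-M_f|\to0$.
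\end{proof}

Let $R^{(j)}$ be distributed as $\min(M,\log n-1)$ under $\E_0$, in model $j$ with noise $\eps_j$. Let $\pi_j$ be the law of $\eps_j+R^{(j)}$. Note that $R^{(j)}\in\cK$.

Models $j$ and $j+1$ can be coupled so that each pair changes independently with probability $1/J$. Given $T$ and $(\pi_f)$, the value of $\cS$ is $O(n^d)$. Therefore
\[
\Phi_{j+1}-\Phi_j\ge\cS_{j+1}(\eps_j)-\cS_j(\eps_j)=\frac1J\binom n2(\cS^{\pi_j}-\cS^{\rm test})+O(n^{d+4}/J^2).
\]
Fix $t_0>0$. Uniformly for $j\le(1-t_0)J$, Proposition~\ref{prop:cp} gives $\phi-e^{-\psi}\to0$, where $\phi=\phi_{R^{(j)}}$. By \eqref{eq:incr2} and dominated convergence,
\[
\frac{\cS^{\pi_j}-\cS^{\rm test}}\rho=\int_0^\infty e^{-s\eps_j}(1-\phi+\phi\log\phi)\frac{ds}{s^2}+o(1)\ge L(R^{(j)})-\gamma(\eps_0)-o(1).
\]
Here $\gamma(\eps_0)=\int_0^\infty(1-e^{-3\eps_0s})\min(9,s^{-2})\,ds$, which tends to $0$ with $\eps_0$. The other values of $j$ contribute $O(t_0m)$ in total.

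Let $\bar R\in\cK$ have the average of the laws of the $R^{(j)}$. Sum over $j$, use the convexity of $L$, and let $t_0\to0$. Since $\Phi_0\ge m\cE_n(\theta)$ and $\Phi_J\le\cS_J$, equation \eqref{eq:t0} gives
\[
\cE_n(\theta)\le\E h\Big(\theta,\lambda_n\prod_{i\le K}(\bar R_i+3\eps_0)\Big)-KL(\bar R)+K\gamma(\eps_0)+o(1).
\]
Let $n\to\infty$ and then $\eps_0\to0$. By compactness and continuity, $\limsup\cE_n(\theta)$ is at most the maximum of the functional over $\cK$. This completes the proof of Theorem~\ref{thm:poisson}.\qed

\subsection{Proof of Theorem~\ref{thm:entropy}}

Take $\theta=1$ and intensity $-\log(1-p)\sim p$, so that $\cH$ is the support of $X$. The vectors $((X_b-1)_+)_b$ and $((Y_f-1)_+)_f$ have entropy at most $\binom ndg(Cp^2)$ and $\binom n2g(C\rho^2)$. Both bounds are $O(m\rho\log n)$. So $\Ent(X)=\Ent(\cH)+o(m)$, and $\Ent(Y)$, $\Ent(\Psi_W)$ and $\Ent(\Psi)$ agree up to $o(m)$. Each conditional entropy is a difference of two of these quantities, and $\cE(1)=\Sigma(\lambda)$.\qed

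\section{Partial recovery}\label{app:loss}

\subsection{The posterior odds in the Poisson model}

We return to the model of Section~\ref{sec:poisson}. Fix $b$, and let $Y^b$ be the observation without $X_b$. Let $P^b$ be its law given the weights, and put
\[
\zeta_\theta=\frac{P^b(Y^b+\binom b2)}{p\,P^b(Y^b)}.
\]
The bound \eqref{eq:cover} holds in the Poisson model with $3p$ in place of $p$, so $\E\zeta_\theta=O(1)$. For $\theta=1$, the optimal loss in estimating the support of $X$ is
\begin{equation}\label{eq:lossP}
\frac1p\sum_y\min\Big(P^b(y),\,pP^b\big(y-\tbinom b2\big)\Big)+o(1)=\E\min(1,\zeta_1)+o(1).
\end{equation}

For constant $\theta=z$, rescaling $R$ gives $\cE(z)=z\Sigma(\lambda z^{K-1})$. The function $h(z,x)+z\log z$ is convex in $z$, and hence so is $\cE(z)+z\log z$. Thus $\Sigma$ is differentiable outside a countable set.

\begin{proposition}\label{prop:odds}
If $\Sigma$ is differentiable at $\lambda$, then $\zeta_1$ converges in law to $\lambda R_1\cdots R_K$, for a maximizer $R\in\cK$ that depends only on $\lambda$ and $d$. If $\lambda<\lambda_d^*$, the limit is $0$.
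\end{proposition}

\begin{proof}
Suppose $\theta\le\theta'$ are coupled. The observation for $\theta'$ is obtained from the one for $\theta$ by adding an independent vector. So the conditional mean of $\zeta_\theta$, given the larger observation and all weights, is at most $\zeta_{\theta'}$. In particular, $\E\Gamma(\zeta_\theta)\le\E\Gamma(\zeta_{\theta'})$ for every concave increasing $\Gamma$. We take
\[
\Gamma(x)=\E[h(\theta',x)-h(\theta,x)]=\E\int_\theta^{\theta'}\log(1+x/s)\,ds.
\]
Switch each $\theta_b$ to $\theta'_b$ independently with probability $u$. By the chain rule and Lemma~\ref{lem:onestep}, the derivative of $\cE_n$ in $u$ is $\E\Gamma(\zeta)+o(1)$, where $\zeta$ belongs to the current model. Hence
\begin{equation}\label{eq:sandwich}
\limsup\E\Gamma(\zeta_\theta)\le\cE(\theta')-\cE(\theta)\le\liminf\E\Gamma(\zeta_{\theta'}).
\end{equation}

Note that $|\log(1+x/s)-\log(1+x)|\le|\log s|$. Applying \eqref{eq:sandwich} to constants on either side of $1$ therefore gives $\E\log(1+\zeta_1)\to D$, where $D$ is the derivative of $\cE(z)$ at $z=1$. If $\lambda<\lambda_d^*$, then $D=0$, which proves the last claim.

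Let $\Theta\in[1,2]$ be discrete. Let $\theta_a$ equal $\Theta$ with probability $a$, and $1$ otherwise. By the variational formula, $\cE(\theta_a+\sqrt a)-\cE(\theta_a)=\cE(1+\sqrt a)-\cE(1)+O(a)$. So \eqref{eq:sandwich} gives
\[
\limsup_{a\to0}\limsup_n\E\log(1+\zeta_{\theta_a})\le D.
\]
The ratio $Z=(1+\zeta_1)/(1+\zeta_{\theta_a})$ has mean at most one. So $\E[Z-1-\log Z]\to0$ in this double limit, and hence $\E|\log Z|\to0$.

The function $\Gamma_\Theta(x)=\E h(\Theta,x)-h(1,x)$ is $1$-Lipschitz as a function of $\log(1+x)$. Applying \eqref{eq:sandwich} to the pair $(1,\theta_a)$, we obtain
\[
\lim_n\E\Gamma_\Theta(\zeta_1)=\lim_{a\downarrow0}\frac{\cE(\theta_a)-\cE(1)}a=\max_R\E\Gamma_\Theta(\lambda R_1\cdots R_K).
\]
The maximum is over the maximizers of \eqref{eq:Sigma} in $\cK$. The last equality is the formula for the one-sided derivative of a maximum of affine functions over a compact set.

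Fix a $\Theta^*$ whose atoms are all the rationals in $[1,2]$, and let $R$ attain this maximum for $\Theta^*$. Let $\zeta$ be a subsequential limit in law of $\zeta_1$. For every rational $z\in[1,2]$, we have $\E\Gamma_z(\lambda R_1\cdots R_K)\le\E\Gamma_z(\zeta)$. Equality holds on average over $z\sim\Theta^*$, so it holds for each rational $z$, and then for all $z\in[1,2]$. Differentiating twice in $z$ shows that the two laws have the same Stieltjes transform on $[1,2]$. They are therefore equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partial}}

It remains to transfer \eqref{eq:lossP} to $\Psi$ and $\Psi_W$, and to prove the jump.

Let copies of each $d$-set arrive at rate $p$. Let $X^z$ count the arrivals up to time $z$, and let $Y^z$ be its weighted projection. We realize $\cH$ as the support of $X^{z_*}$, where $z_*=-\log(1-p)/p$. Let $\ell_P(z)$ be the optimal loss for the support of $X^z$ given $Y^z$.

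Let $z_1\to1$, and let $O$ and $\xi$ be functions of $X^{z_1}$ with $\Ent(\xi)=O(m\rho\log n)$. Let $\cF_z$ be generated by $O$ and the arrivals in $(z,z_1]$. Put $x_b=\E[X_b^z\mid\cF_z]$ and $x_b^\xi=\E[X^z_b\mid\cF_z,\xi]$. In reversed time, arrivals at $b$ have intensity $X_b^z/z$. The formula for the mutual information of a point process in terms of its intensities \cite[Chapter 19]{LS} gives
\[
\int_{z_1-\eta}^{z_1}\sum_b\E\Big[x_b^\xi\log\frac{x_b^\xi}{x_b}\Big]\frac{dz}z=I(\xi;\cF_{z_1-\eta}\mid O)\le\Ent(\xi).
\]
By Pinsker's inequality, some $z\in[z_1-\eta,z_1]$ has $\sum_b\E|x_b^\xi-x_b|=O(\sqrt{m\Ent(\xi)/\eta})=o(m)$. Since $\sum_b\E(X^z_b-1)_+=o(m)$, revealing $\xi$ at this $z$ changes the optimal loss by $o(1)$. Also, the supports of $X^z$ and $X^{z_*}$ differ in $o(m)$ sets on average.

We apply this twice.
\begin{itemize}
\item Take $z_1=z_*$, $O=Y^{z_1}$ and $\xi=(X^{z_1}-1)_+$. Then $\Psi_W$ is determined by $(\cF_z,\xi)$, while $\cF_z$ consists of $Y^z$ and data independent of $X^z$. So $\ell_W\ge\ell_P(z)-o(1)$ for some $z\to1$.
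\item Take $z_1=z_*+\eta$, $O=\min(Y^{z_1},1)$ and $\xi=(Y^{z_1}-1)_+$. Then $Y^z$ is determined by $(\cF_z,\xi)$, while $\cF_z$ is determined by $\Psi$ and data independent of $\cH$. So $\ell\le\ell_P(z)+o(1)$ for some $z\to1$.
\end{itemize}
Proposition~\ref{prop:odds} applies to every sequence with $\lambda_n\to\lambda$, so both bounds have the same limit. This proves part (a) and the formula in part (b).

For the jump, let $\lambda\in(\lambda_d^*,\lambda_d^*+1)$ be a point of differentiability. Put $\zeta=\lambda R_1\cdots R_K$ and $x=\E R^{2/5}>0$. By Lemma~\ref{lem:L}, the inequality $\Sigma(\lambda)>0$, and $g(y)\le Cy^{2/5}$,
\[
x^{5/2}/C\le KL(R)<\E g(\zeta)\le Cx^K.
\]
Since $K\ge3$, both $x$ and $\E g(\zeta)$ are bounded below by positive constants. By Jensen's inequality, $\E g(\zeta)\le h(\ell_d(\lambda),1+\E\zeta)$. So $\ell_d(\lambda)$ is bounded below as well.\qed

\section{Exact recovery}\label{app:exact}

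\subsection{Above the threshold}

Let $Z(\cH)$ be the number of hypergraphs with the same weighted projection as $\cH$. They all have the same size, so the posterior is uniform on them. Thus the probability of weighted exact recovery is $\E[1/Z]$, and $\E\log Z=(\Sigma(\lambda)+o(1))m$ by Theorem~\ref{thm:entropy}.

Let $\Delta_b=\log Z(\cH\cup\{b\})-\log Z(\cH\setminus\{b\})$. If $H$ has weighted projection $y$, then $Z(H)=\Pr[\Psi_W=y]/\Pr[\cH=H]$. This gives $\E e^{\Delta_b}\le1/p$ and $\E e^{-\Delta_b}\le2$, so $\E\Delta_b^2=O(\log^2n)$. By the Efron--Stein inequality, $\log Z$ has variance $O(m\log^2n)$. So $Z\to\infty$ in probability when $\lambda>\lambda_d^*$. This proves the converses in Theorems~\ref{thm:exact} and~\ref{thm:exactW}.

\subsection{No clusters of intermediate size}

We use the notation of Section~\ref{sec:clusters}, for either posterior. Call a pair \emph{one-coloured} if it lies in coloured $d$-sets of exactly one colour. Such a pair must also lie in a common hyperedge.

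Let $e_\cH(V)$ be the total multiplicity in $\Psi_W$ of the pairs inside $V$. By \eqref{eq:cover} and the first moment method, for each fixed $k$, whp
\begin{equation}\label{eq:sparse}
e_\cH(V),\ e_{\cH'}(V)\le\tfrac{d+1}2|V|\qquad\text{for all }|V|\le k.
\end{equation}
In particular all multiplicities are at most $d+1$, so adjacency has bounded degree.

\begin{lemma}\label{lem:bigcover}
Let $F$ be a multigraph with $|F|\le n\rho$, in which all vertices except one vertex $v$ have bounded degree. Then $\Pr[F\le\Psi_W]\le(C\rho)^{|F|}$.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, the probability is at most $\rho^{|F|}\exp(\sum_{B\subset F}\nu(B)\rho^{-|B|})$. Split a block $B$ into pieces, where two edges are in the same piece if they are connected through vertices other than $v$. There are $O(|F|)$ possible pieces. A block with one piece has $\nu(B)\rho^{-|B|}=O(1)$. Each further piece, on $j$ vertices, multiplies this by $O(n^{1-j}\rho^{-\binom j2})=O(1/(n\rho))$. So the blocks with $i\le K$ pieces contribute $O(|F|^i(n\rho)^{1-i})=O(|F|)$.
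\end{proof}

A \emph{fan at $v$} is a connected component of the coloured $d$-sets that contain $v$. The next proof uses growth sequences of the kind familiar from random Ramsey theory \cite{NS}.

\begin{lemma}\label{lem:fan}
Suppose $d\ge4$. There are constants $k_0$ and $\kappa>0$ such that whp no fan has size in $[k_0,\kappa n\rho]$.
\end{lemma}

\begin{proof}
Consider a fan at $v$ with $k$ members. By symmetry, assume that $k_r\ge k/2$ of them are red. Let $V$ be its set of vertices other than $v$. Let $z_r$ and $z_b$ count the vertices of $V$ that lie only in red members and only in blue members, respectively.

The pairs from $v$ to $V$ have total multiplicity at least $(d-1)k_r+z_r+z_b$ in $\cH$, while $|V|\le(d-1)k_r+\min(z_r,z_b)$. So $\Psi_W$ contains a multigraph $F$ formed by the simple union of the members and $y=\max(z_r,z_b)$ extra copies of edges at $v$. At most $2y$ vertices of $V$ lie in exactly one member. By Lemma~\ref{lem:bigcover}, it suffices to sum $C^k\rho^{|F|}$ over all such structures in which each vertex of $V$ lies in at most $2(d+1)$ members.

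Reveal the members along a spanning tree, whose shape has at most $4^k$ choices. The first member contributes at most $n^d$. For a later member, partition its vertices other than $v$ into $j$ parts. Each new vertex is a part, and the old vertices are split into the $i\ge1$ components that they induce in the current graph. One of these components meets the parent and has $O(1)$ choices. Each other one has $O(k)$ choices. The edges from $v$ to new vertices are new, and so are the at least $(j-1)(2d-2-j)/2$ edges between parts. Since $n\rho\asymp\rho^{-(d-1)/2}$, the step contributes at most
\[
Ck^{i-1}(n\rho)^{j-i}\rho^{(j-1)(2d-2-j)/2}\le C\Big(\frac k{n\rho}\Big)^{i-1}\rho^{(j-1)(d-1-j)/2}.
\]
Call the step \emph{free} if $i=1$ and $j=d-1$, \emph{void} if it adds no edge, and \emph{costly} otherwise. A costly step with $j=1$ has an additional factor $\rho$. So every step contributes $O(1)$, and every costly step contributes $O(\vartheta)$, where $\vartheta=k/(n\rho)+\sqrt\rho$.

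Track the number of vertices of $V$ lying in exactly one revealed member. A free step raises it by at least $d-3\ge1$, and a costly step lowers it by at most $d$. A void step leaves it unchanged, because such a vertex has no neighbours outside its member. With $c$ costly steps, there are therefore at most $dc+2y$ free steps. Since $k=O(|V|)$, this gives $c+y\ge k/C-1$.

The extra edges contribute at most $C^k\rho^y$. So the total for size $k$ is at most $n^dC^k\vartheta^{k/C-1}$. The sum over $k_0\le k\le\kappa n\rho$ is $o(1)$ when $k_0$ is large and $\kappa$ is small.
\end{proof}

\begin{lemma}\label{lem:cluster}
Suppose $d\ge4$. There are constants $k_1$ and $\kappa_1>0$ such that whp every cluster spans at most $k_1$ vertices or has at least $\kappa_1m$ members.
\end{lemma}

\begin{proof}
Let $k_1=d+(2d+1)dk_0$, and let $\cC$ be a cluster spanning more than $k_1$ vertices. Call a vertex \emph{heavy} if it lies in at least $\kappa n\rho$ members of $\cC$. We claim that every $b\in\cC$ is within bounded distance of a member with two heavy vertices.

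Put $\Lambda(V)=e_\cH(V)+e_{\cH'}(V)-(d+1)|V|$. By \eqref{eq:sparse}, $\Lambda(V)\le0$ for $|V|\le k_1$. Adding to $V$ a member that has $j\ge2$ vertices in $V$ raises $\Lambda$ by at least $(d-j)(j-2)\ge0$.

Start from $V=b$, where $\Lambda\ge-2d$. In each round, take a member $b'\not\subset V$ nearest to $b$. It has at least two vertices in $V$, and its distance from $b$ is at most $\binom{k_1}d$. If it has two heavy vertices, stop. If $|b'\cap V|\ge3$, add it, which raises $\Lambda$. Otherwise $b'\setminus V$ has $d-2\ge2$ vertices, so it has a vertex $x$ that is not heavy. Add the fan at $x$ that contains $b'$, in a connected order starting from $b'$. This fan has fewer than $k_0$ members, by Lemma~\ref{lem:fan}.

Adding the fan also raises $\Lambda$. Suppose not, and let $b''$ be its last member that brings new vertices. Then $b''$ brings $d-2$ of them, and we choose one, $y\ne x$. In the final set $V$, all neighbours of $y$ lie in $b''$, and the pair $xy$ has multiplicity one in both hypergraphs. So $xy$ lies in a member of the opposite colour. That member belongs to the fan, so it lies in $V$ and must equal $b''$. This is impossible.

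Each round thus raises the integer $\Lambda$, so the process stops within $2d+1$ rounds. This proves the claim.

Let $S$ be the set of heavy vertices. Then $|\cC|\ge\kappa n\rho|S|/d$. By the claim and the bounded degree of adjacency, one of $\cH,\cH'$ has at least $n\rho|S|/C$ hyperedges with two vertices in $S$. For a fixed $S$, the mean number is at most $\rho|S|^2$. A Chernoff bound and a union bound show that whp this forces $|S|=\Omega(n)$. Hence $|\cC|=\Omega(m)$.
\end{proof}

\subsection{Bounded clusters}

A \emph{switch} of $\cH$ consists of a $(d-1)$-set $S$ and two further vertices $u,w$ with the following properties: $S+u\in\cH$, $S+w\notin\cH$, and every pair between $S$ and $\{u,w\}$ lies in a hyperedge other than $S+u$. Replacing $S+u$ by $S+w$ preserves $\Psi$. For the weighted projection with $d=3$, a \emph{switch} instead replaces four alternate faces of an octahedron by the other four.

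\begin{lemma}\label{lem:classify}
In the cases of Theorems~\ref{thm:exact} and~\ref{thm:exactW} where the claimed limit is $1$, whp $\cH'=\cH$. In the cases where it lies in $(0,1)$, whp $\cH'$ is obtained from $\cH$ by performing some of its switches.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:partial}(a), whp $|\cH\triangle\cH'|=o(m)$. In Cases 1 and 2, all clusters are therefore bounded, by Lemma~\ref{lem:cluster}. For a cluster with vertex set $V$, let $D_v$ be the number of members through $v$, and let $z_v$ be the number of its one-coloured pairs at $v$. Then:
\begin{itemize}
\item if $D_v=1$, then $z_v=d-1$, and we call $v$ \emph{private};
\item if $D_v=2$, then $z_v\ge2$, with equality only if the two members have opposite colours and share $d-1$ vertices;
\item if $D_v=3$, then $z_v\ge1$.
\end{itemize}

\noindent\textbf{Case 1: weighted, $d\ge4$.} The red and blue members of a cluster have the same weighted projection. If a vertex lay in only one red member, that member would also be blue. So every vertex lies in at least two red members, and $e_\cH(V)\ge(d-1)|V|$. This contradicts \eqref{eq:sparse}.

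\smallskip\noindent\textbf{Case 2: unweighted, $d\ge5$.} The degrees of $v$ inside $V$, in the two weighted projections, sum to at least $(d-1)D_v+2z_v$. This is at least $2(d+1)$. Equality holds only if $D_v=z_v=2$, or if $d=5$ and $D_v=1$. By \eqref{eq:sparse}, equality must hold at every vertex.

Two $(d-1)$-subsets of a member intersect, so each member has at most one neighbour. The cluster is thus a single $d$-set or a switch. Both have private vertices, so $d=5$. A single $d$-set has multiplicity at least two on all its pairs in one of the hypergraphs, which contradicts \eqref{eq:sparse}.

\smallskip\noindent\textbf{Case 3: weighted, $d=3$.} Over each pair, match the sides of red triangles with the sides of blue triangles, and glue them. This yields closed surfaces. A component with $k$ red triangles has $2k$ faces, $3k$ edges, and $k+2-\gamma$ vertices for some $\gamma\ge0$.

Deleting a spanning tree of the dual leaves a map with one face, which consists of a tree and $\gamma$ further edges. The component is therefore specified by a plane tree with $2\gamma$ extra half-edges, a pairing of those half-edges with twists, a triangulation of the face, and a colouring. There are at most $C^kk^\gamma$ choices. After labelling the vertices, the expected number of such surfaces whose red triangles lie in $\cH$ is at most
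\[
\sum_\gamma C^kk^\gamma n^{k+2-\gamma}p^k\le n^2\big(Cp\max(n,k)\big)^k.
\]
Since $p\asymp n^{-3/2}\asymp1/m$, the sum over $5\le k\le\kappa m$ is $o(1)$ for small $\kappa$.

Suppose $k\le4$. As in Case 1, each vertex label lies in at least two red triangles of the component. By \eqref{eq:sparse}, it lies in exactly two. This forces $k=4$ and six labels. The two red triangles at a label share no edge, since otherwise they would also be blue. So the graph is simple and $4$-regular on six vertices. It is the octahedron, and the component is a switch.

\smallskip\noindent\textbf{Case 4: unweighted, $d\in\{3,4\}$.} Here $\delta<\frac{d-1}{d+1}$. For such $\delta$, it is proved in \cite[Section 2.3]{BGP} that whp all components of the $d$-cliques of $\Psi$, under sharing a pair, have bounded size. So clusters are bounded. We now have $\rho\asymp n^{-3/(2d-1)}$ and $p\asymp\rho^{K-1/3}$, while $\nu(B)=o(\rho^{|B|})$ still holds for $1<|B|<K$. Whp no cluster is a single $d$-set, since $n^dp\rho^K\to0$.

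By symmetry, assume that at least half of the members are red. Partition the one-coloured pairs into blocks lying in distinct common hyperedges. Let $t_v\le z_v/(d-1)$ count the blocks at $v$ that have $K$ edges. The expected number of such configurations is $O(\rho^{-\sum_vc_v/(6d)})$, where
\[
c_v=30-8D_v-9z_v+2t_v\quad(d=3),\qquad c_v=56-17D_v-12z_v+2t_v\quad(d=4).
\]
So whp the total charge $\sum_vc_v$ is nonnegative.

A private vertex has $t_v=0$, so its charge is $4$ for $d=3$ and $3$ for $d=4$. Let it divide its charge equally among the non-private vertices of its member, of which there are at least two. Each transfer runs along a one-coloured pair. A non-private vertex therefore ends with charge at most
\[
30-8D_v-7z_v+2\lfloor z_v/2\rfloor\quad(d=3),\qquad56-17D_v-9z_v\quad(d=4).
\]
This is negative unless $D_v=z_v=2$.

In that case, the members at $v$ are $S+u$ and $S+w$, and only $u,w$ can send charge to $v$. If $j$ of these two are private, the final charge is $-4+2t_v+2j$ for $d=3$, and $-2+j$ for $d=4$. If $t_v=1$, then $uw$ lies in a member, so $j=0$. The final charge is thus at most $0$, with equality only if $j=2$. Every non-private vertex must attain equality, so the cluster is a switch.
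\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:exactW}}

If $\cH'=\cH$ whp, then a posterior sample achieves exact recovery whp. In the other cases we count switches.

For the unweighted projection with $3\le d\le5$, we have $\rho\asymp n^{-3/(2d-1)}$. Let $A_d$ consist of $S+u$ and one hyperedge on each of the $2d-2$ pairs between $S$ and $\{u,w\}$, with all additional vertices distinct. The expected number of copies of $A_d$ tends to
\[
\mu=\lim\frac{n^{d+1}p\rho^{2d-2}}{(d-1)!}.
\]
This equals $c^5/2$, $c^7/384$ and $3\lambda/2$ for $d=3,4,5$, respectively. Covering two of the pairs with one hyperedge, or identifying vertices, loses a power of $n$. So whp the switches are exactly those given by copies of $A_d$.

Every proper nonempty subhypergraph of $A_d$ has expected count tending to infinity. If it contains $S+u$, each omitted hyperedge gains a factor $1/\rho$. A factor $n$ is lost only when all $d-1$ hyperedges at $w$ are omitted, and $n\rho^{d-1}\to0$. If it does not contain $S+u$, its expected count has order $n^i\rho^j$ for a subgraph of $K_{2,d-1}$ with $i$ vertices and $j\le4i/3$ edges.

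Thus $A_d$ is strictly balanced. By the method of moments, as in \cite[Theorem 3.19]{JLR}, the number $N$ of switches converges in law to $\mathrm{Poi}(\mu)$, and whp the switches are vertex-disjoint.

For the weighted projection with $d=3$, four alternate faces of an octahedron form a strictly balanced hypergraph with $24$ automorphisms. The same conclusions hold with $\mu=\lim n^6p^4/24=\lambda^2/24$.

Performing any subset of $N$ disjoint switches gives $2^N$ hypergraphs with the same observation and the same posterior probability. By Lemma~\ref{lem:classify}, whp they carry posterior mass $1-o(1)$. So the largest posterior probability is $2^{-N}+o_P(1)$. The probability of exact recovery is its expectation, which tends to $e^{-\mu/2}$.\qed

\section{Bounds on the threshold constant}\label{app:const}

In this appendix $\Gamma$ is Euler's gamma function.

\begin{lemma}\label{lem:L}
Let $0<\alpha<\frac12$ and $\beta=1-\alpha$. Then $L(R)\ge\Gamma(\beta)^{1/\alpha}\,\Gamma(2-1/\beta)^{-\beta/\alpha}\,(\E R^\alpha)^{1/\alpha}$.
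\end{lemma}

\begin{proof}
Use $1-\phi+\phi\log\phi\ge\psi(1-\phi)-(e^{-\psi}-1+\psi)$ with $\psi=as^\beta$. Integrating gives
\[
\alpha L(R)\ge a\,\Gamma(\beta)\,\E R^\alpha-\beta a^{1/\beta}\,\Gamma(2-1/\beta).
\]
Now optimize over $a>0$.
\end{proof}

\begin{proposition}
Let $\bar\lambda=\min_{x>0}x(K/g(x))^K$ and $\gamma=\Gamma(1-\frac1K)^K/\Gamma(1-\frac1{K-1})^{K-1}$. Then $\gamma^K\bar\lambda\le\lambda_d^*\le\bar\lambda<e^{K-1}$. As $d\to\infty$, $\lambda_d^*=(1-O(1/K))e^{K-1}$.
\end{proposition}

\begin{proof}
A constant $R=a$ has $L(R)=a$, which gives $\lambda_d^*\le\bar\lambda$. Taking $x=e^{K-1}$ and using $g(x)>1+\log x$ gives $\bar\lambda<e^{K-1}$. By definition, $g(x)\le K(x/\bar\lambda)^{1/K}$. Lemma~\ref{lem:L} with $\alpha=1/K$ then gives
\[
\E g(\lambda R_1\cdots R_K)-KL(R)\le K\big((\lambda/\bar\lambda)^{1/K}-\gamma\big)(\E R^{1/K})^K,
\]
which proves the lower bound.

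The Taylor series of $\log\Gamma$ at $1$ gives $\gamma=1-O(K^{-2})$. Next, $g(x)\le1+\log(1+x)\le K((1+x)e^{1-K})^{1/K}$. So $x(K/g(x))^K\ge(1-1/K)e^{K-1}$ for $x\ge K$. For $x\le K$ we have $g(x)^K/x\le(2+\log(1+K))^K$, so the same bound holds once $K$ is large.
\end{proof}

\end{document}
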